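# Occupation numbers in single eigenstates of interacting bosonic spins, and the border of the semiquantal approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiquantal approach expresses occupation numbers through the classical shape of eigenstates and the quantum occupations of the free system. Its support has been numerical. We study the spin model on which it was introduced, with $N$ bosons, $L$ levels and coupling $g/N$. For $g|E|/N<1$ we prove that it holds for a single level in almost every individual eigenstate, with relative error $L^{-1/12}$ up to logarithms. At fixed filling, any finite set of interior levels is then in the ideal-gas Gibbs state. For $g|E|/N>1$ we prove that the approach fails at leading order, and we derive the correct distribution, which is not Bose–Einstein at any temperature. No randomness and no assumption of chaos is used.

PACS numbers: 05.45.-a, 05.30.Jp

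In isolated systems such as complex atoms, nuclei and spin clusters, the interaction is expected to act as an internal heat bath and to produce a smooth distribution of occupation numbers (DON) [1]. Borgonovi, Celardo, Izrailev and Casati [2] proposed to compute the DON from the classical analog of the shape of eigenstates (SE) [3]. They tested this semiquantal approach (SA) against exact data for three spins, averaged over an energy window. For ten spins they found it close to the Bose–Einstein (BE) law.

Later numerical work extended the correspondence for the SE to larger spin systems [4] and found the BE law in single eigenstates of randomly interacting bosons [5]. Deviations from this law at strong interaction were reported in [6] and explained by a formula of the SA type. Proofs that individual eigenstates are thermal usually rest on random matrices [7], on translation invariance [8], or on assumed ergodicity or decay of correlations [9,10]. None of these is available for the occupation of one level in the model of [2].

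In this Letter we find the DON of that model for almost every eigenstate, at all couplings and energy densities off one critical line. This proves the SA on one side of the line and replaces it on the other.

Let $H=H_0+V$ describe $N$ bosons on $L$ levels $\epsilon_h$, with occupation operators $\hat n_h=a_h^\dagger a_h$. Let $\langle\hat n_h\rangle_j$ be the mean of $\hat n_h$ over the Fock states of unperturbed energy $E_j^0$. The SA reads

$$n^{\rm SA}(h)=\sum_j W(E_j^0)\,\langle \hat n_h\rangle_j .\tag{1}$$

The classical SE, $W(E_j^0)$, is the Liouville probability that $E_j^0$ is the level nearest to $H_0$, given that $H$ lies in the chosen energy window.

The model consists of $N$ spins of size $m$ in the symmetric subspace,

$$H=\sum_i S_i^z+\frac gN\sum_{i<j}\left(S_i^xS_j^x-S_i^yS_j^y\right).\tag{2}$$

Here $|\mathbf S_i|^2=1$, $\hbar=[m(m+1)]^{-1/2}$, $L=2m+1$, and $\epsilon_h=\hbar h$ for $h=-m,\dots,m$. The choice made in [2] is $g=1$. Rotations reverse the sign of $g$ or of $H$, so we take $g>0$ and negative energies. Define the decreasing function

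$$e_*(\rho)=\begin{cases}-\rho,& g\rho\le1,\\ -1/(2g)-g\rho^2/2,& g\rho\ge1.\end{cases}\tag{3}$$

For an energy per particle $e\in(e_*(1),0)$, define $r\in(0,1)$ and $\vartheta\in[0,\pi/2)$ by
$$e_*(r)=e,\qquad \cos\vartheta=\min\{1,1/(gr)\}.$$
Thus $\vartheta>0$ exactly when $g|e|>1$. With $\bar n=N/L$, let $\nu_\rho(\epsilon)=[e^{\beta(\epsilon-\mu)}-1]^{-1}$ be the BE function fixed by

$$\tfrac12\int_{-1}^1\nu_\rho\,d\epsilon=\bar n,\qquad \tfrac12\int_{-1}^1\epsilon\,\nu_\rho\,d\epsilon=-\rho\,\bar n .\tag{4}$$

The distribution that we shall find is

$$n_*(\epsilon)=\frac1{2\pi}\int_0^{2\pi}\nu_r\!\left(\epsilon\cos\vartheta+\sqrt{1-\epsilon^2}\,\sin\vartheta\cos\varphi\right)d\varphi .\tag{5}$$

**Theorem.** *Fix $g>0$, $A>1$, $0<\delta<1$, and $e\in(e_*(1),0)$ with $g|e|\neq1$. Let $L$ be large, $L/A\le N\le L^A$, $E=Ne$ and $\Lambda=\ln L$. Let $\Delta\ge C_0\bar n\Lambda$ for a sufficiently large constant $C_0$. Denote by $\mathbb E$ the average over the vectors $\psi$ of any orthonormal eigenbasis of $H$ whose energies $E_\psi$ lie in $[E-\Delta,E]$. The following holds for levels with $|\epsilon_h|\le1-\delta$.*

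*(i) Single eigenstates have the DON (5):*
$$\mathbb E\,\big|\langle\psi|\hat n_h|\psi\rangle-n_*(\epsilon_h)\big|\le C\bar n\,\Lambda^{3/2}L^{-1/12}.\tag{6}$$

*(ii) Let $f\in\mathbb C^L$ have bounded norm and be supported on a fixed number of such levels (on one level if $g|e|>1$). Put $\Phi_f=\bar n^{-1/2}\sum_h(\bar f_ha_h+f_ha_h^\dagger)$. Then*
$$\mathbb E\,\Big|\langle\psi|e^{i\Phi_f}|\psi\rangle-e^{-\sum_h|f_h|^2[n_*(\epsilon_h)+1/2]/\bar n}\Big|\le C\Lambda L^{-1/24}.\tag{7}$$
*If also $\bar n\le A$, the mean trace distance between the reduced state of these levels and the product of thermal states with occupations $n_*(\epsilon_h)$ tends to zero.*

*(iii) The SA gives*
$$n^{\rm SA}(h)=\nu_{r\cos\vartheta}(\epsilon_h)+O\big(\bar n\,\Lambda^{1/2}L^{-1/2}\big).\tag{8}$$
*For $g|e|<1$ both $n_*$ and $\nu_{r\cos\vartheta}$ equal $\nu_{|e|}$, so the SA is correct. For $g|e|>1$, $n_*$ is not a BE function for any $\beta,\mu$, and it differs from (8) by at least $c\bar n$ on a fixed fraction of the levels.*

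For $g=1$ all energies lie on the side $g|e|<1$. The interaction is essential in (6). At $g=0$ the Fock states are eigenstates, and $n_h$ varies among them by an amount of order $\bar n$.

The mechanism is simple. Even when the transverse mean field vanishes on average, it fluctuates by $L^{-1/2}$, which is much larger than the level spacing. It therefore spreads one level over many, in a time too short for the field itself to change. As in proofs of quantum ergodicity [9,10], we replace $\hat n_h$ by its time average, but here the required decay is derived.

Below, $c$, $C$ and the constants in $\lesssim$ depend only on the fixed parameters. For a one-particle matrix $T$ we write $\hat T=\sum T_{hh'}a_h^\dagger a_{h'}$. Put $\mathbf x=(x,y,z)=N^{-1}\sum_i\mathbf S_i$ and $R=(x^2+y^2+z^2)^{1/2}\le1$. Then

$$H=H_c-Q,\qquad H_c=N\big[z+\tfrac g2(x^2-y^2)\big],\qquad Q=\frac g{2N}\sum_i\big[(S^x_i)^2-(S^y_i)^2\big],\tag{9}$$

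with $\|Q\|\le g/2$. The operator $H_c$ is a Lipkin–Meshkov–Glick Hamiltonian [11]. It conserves the total spin, while $Q$ does not. The proof of (i) and (ii) has six steps.

**a)** We first count free states. Put $\lambda=1/\bar n$ and write $\beta(\epsilon-\mu)=\lambda(u+v\epsilon)$. Equations (4) say that $(u,v)$ is a critical point of
$$u-\rho v-\tfrac12\int_{-1}^1\ln\frac{1-e^{-\lambda(u+v\epsilon)}}{\lambda}\,d\epsilon,\qquad u>|v| .$$
This function is strictly convex, grows at infinity, and has inward slope $-\infty$ at the boundary. The same is true in the limit $\lambda=0$. So there is a unique solution; it has $v>0$ and is smooth on $[0,A]\times(0,1)$. For $\rho$ in a compact subset of $(0,1)$ it follows that $\beta\asymp1/\bar n$ and $\nu_\rho\asymp\bar n$, and that $\nu_\rho/\bar n$ has bounded derivatives in $\epsilon$ and $\rho$.

Take the grand-canonical state of $H_0$ with these $\beta,\mu$ and partition function $\Xi$. The $n_h$ are independent, with $P(n_h\ge l)=q_h^l$ and $q_h=e^{-\beta(\epsilon_h-\mu)}$. The mean particle number and energy are $N+O(\bar n)$ and $-N\rho+O(\bar n)$. Let
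$$Y=\Big(\sum_h n_h,\ \sum_h(h+m)n_h\Big),$$
and scale its components by $\bar nL^{1/2}$ and $\bar nL^{3/2}$. We claim that $N^2P(Y=Y_0)$ is bounded, is Lipschitz in the scaled $Y_0$, and is bounded below at bounded scaled distance from the mean. This is the local limit method of [12], which we need uniformly in $\bar n$.

Label the levels by $k=h+m$. The characteristic function of $Y$ has squared modulus
$$\prod_k[1+4\nu_k(1+\nu_k)s_k]^{-1},\qquad s_k=\sin^2\frac{\theta+k\theta'}2,\quad |\theta|,|\theta'|\le\pi .$$
With $s_*=\min(1,\theta^2+L^2\theta'^2)$ we have $s_k\le s_*$ and
$$\frac2L\sum_ks_k=1-\frac{\sin(L\theta'/2)}{L\sin(\theta'/2)}\cos\Big(\theta+\frac{L-1}2\theta'\Big)\ge cs_* .$$
For the last bound use the quotient if $L|\theta'|\ge|\theta|/4$, and the cosine otherwise. By concavity of the logarithm the modulus is at most $(1+c\bar n^2s_*)^{-cL}$. This is exponentially small where $s_*=1$. Elsewhere it is at most $(1+c|p|^2)^{-2}$, with $p$ dual to the scaled $Y$. The scaled covariance is bounded above and below, and Lyapunov's central limit theorem applies. Fourier inversion and dominated convergence prove the claim.

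For a level $E_j^0=-N\rho$, corresponding to $Y=Y_0$, the claim gives

$$\langle\hat n_h\rangle_j=\sum_{l\ge1}q_h^l\,\frac{P\big(Y=Y_0-l(1,h+m)\big)}{P(Y=Y_0)}=\nu_\rho(\epsilon_h)\big[1+O(L^{-1/2})\big].\tag{10}$$

From now on $\rho=r$. The number of spin multiplets with total spin at least $M$ equals the number of Fock states with $H_0=-\hbar M$. That number is $\Xi e^{-\beta(\hbar M+\mu N)}P(Y=Y_0)$. Put $K_0=\Xi e^{-\beta N(r+\mu)}/N^2$. The number $K(t)$ of multiplets with $R\ge r+t/L$ then obeys

$$K(t)\lesssim K_0e^{-vt}\quad(t\ge-C),\qquad K(t)\gtrsim K_0\quad(|t|\le C).\tag{11}$$

**b)** Next we locate the eigenstates. For $\xi\in\mathbb R^2$ put $\mathbf b_\xi=(g\xi_1,-g\xi_2,1)$. Completing squares gives two operator identities:

$$H_c/N=\mathbf b_\xi\cdot\mathbf x+\tfrac g2\big[(x-\xi_1)^2-(y-\xi_2)^2-\xi_1^2+\xi_2^2\big],\tag{12}$$

$$H_c/N=e_*(R)+gx^2+\tfrac g2\big(z+\min\{R,1/g\}\big)^2+(1-gR)_+(z+R).\tag{13}$$

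The last three terms of (13) are nonnegative. Define
$$y_0=r\sin\vartheta,\qquad z_0=-r\cos\vartheta,\qquad \Omega_\pm=(0,\mp\sin\vartheta,\cos\vartheta),$$
so that $\mathbf b_{(0,\pm y_0)}=\Omega_\pm/\cos\vartheta$. Take $\xi=(0,y_0)$ in (12) and use $x^2\le R^2-(\Omega_+\cdot\mathbf x)^2\le2(R+\Omega_+\cdot\mathbf x)$. This yields

$$H_c/N\le e-\frac{R-r}{\cos\vartheta}+\Big(g+\frac1{\cos\vartheta}\Big)(R+\Omega_+\cdot\mathbf x).\tag{14}$$

Hence $H\le E$ as a quadratic form on the subspace where $R\ge r+C/L$ and $R+\Omega_+\cdot\mathbf x\le1/L$. Each such multiplet contributes about $N/2$ states. By (11) and the min–max principle, $H$ has at least $cNK_0$ eigenvalues not exceeding $E$. A multiplet has at most $NL$ states, so

$$\dim\{R\ge r+t/L\}\lesssim NLK_0e^{-vt}.\tag{15}$$

Since $H\ge Ne_*(R)-g/2$, at most $NK_0/L$ eigenvalues lie below $E-\Delta$ when $C_0$ is large. The window therefore contains $\mathcal N\gtrsim NK_0$ eigenstates.

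Let $S_0$ be the largest total spin with $Ne_*(R)\ge E+g$, and let $\Pi_j$ project on spins at most $S_0-2j$. As a tensor operator of rank two, $Q$ changes the spin by at most 2. So $(H_c-E_\psi)\Pi_j\psi=\Pi_jQ\Pi_{j-1}\psi$, and $\|\Pi_j\psi\|\le\frac12\|\Pi_{j-1}\psi\|$. For $\Pi=1-\Pi_L$ we get

$$\|(1-\Pi)\psi\|\le2^{-L},\qquad R\ge r-C/N\ \text{ on the range of }\Pi .\tag{16}$$

All operators used below have norms polynomial in $L$ on the $N$-particle space. We thus replace $\psi$ by $\Pi\psi$ when convenient and drop errors of order $L^C2^{-L}$.

By (15), the mean weight of $R>r+C\Lambda/L$ is at most $L^{-10}$. Averaging (13) then shows that its last three terms have mean $O(\Lambda/L)$. If $\vartheta=0$, use $x^2+y^2\le2(R+z)$. If $\vartheta>0$, use $y^2-y_0^2=(R^2-r^2)-x^2-(z^2-z_0^2)$. In both cases

$$\mathbb E\,\langle\psi|x^2+(|y|-y_0)^2+(z-z_0)^2|\psi\rangle\lesssim\Lambda/L .\tag{17}$$

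Let $\omega_\Omega$ be the grand-canonical state of $\Omega\cdot\hat{\mathbf S}$ with the above $\beta,\mu$, and let $\bar\omega$ be its average over unit vectors $\Omega$. By Schur's lemma, on an $N$-particle multiplet of spin $S$ the operator $\bar\omega$ is a scalar. This scalar is at least $e^{\beta(\mu N+\hbar S)}/[\Xi(2S+1)]$. Together with (16) and $\mathcal N\gtrsim NK_0$, this gives

$$\Pi/\mathcal N\le CN^2L\,\bar\omega\le L^{C}\bar\omega .\tag{18}$$

**c)** We now resolve the transverse field by an unsharp joint measurement of $x$ and $y$, in the manner of [13]. Put $\sigma=L^{-3/4}$. Let $\chi$ be a fixed smooth real bump, rescaled to have support in $[-\sigma,\sigma]$ and $\int\chi^2=1$. Define
$$M_\xi=\chi(x-\xi_1)\chi(y-\xi_2),\qquad \psi_\xi=M_\xi\psi .$$
The operator $M_\xi$ commutes with $\Pi$, has norm $O(1/\sigma)$, and vanishes for $|\xi|>3$. By Plancherel's theorem, for any operator $O$,

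$$\int\langle\psi_\xi|O|\psi_\xi\rangle\,d\xi=\int\langle U_k\psi|O|U_k\psi\rangle\,d\pi(k),\qquad U_k=e^{ik_1x}e^{ik_2y}.\tag{19}$$

Here $d\pi=|\hat\chi(k_1)\hat\chi(k_2)|^2dk$ is a probability measure whose $j$th absolute moment is $O(\sigma^{-j})$. The operator $U_k$ rotates all spins by an angle $O(\hbar|k|/N)$. We extend $\mathbb E$ to functions of $\xi$ using the probability density $p(\xi)=\mathbb E\|\psi_\xi\|^2$.

The measurement is accurate:

$$\int\big(\|(x-\xi_1)\psi_\xi\|^2+\|(y-\xi_2)\psi_\xi\|^2\big)\,d\xi\lesssim\sigma^2 .\tag{20}$$

For $x$ this follows from the support of $\chi$. For $y$ one must also commute $y$ past $\chi(x-\xi_1)$. Since $\|[y,e^{ik_1x}]\|\le\hbar|k_1|/N$, Plancherel's theorem bounds this cost by $C\hbar/(N\sigma)\lesssim\sigma$ in norm.

The measurement also disturbs the energy little. Set $w=L^{-1/2}$ if $\vartheta=0$, and $w=1$ otherwise. The spin commutation rules give, for unit vectors $\phi$,
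$$\|[H,x]\phi\|+\|[H,y]\phi\|\lesssim\hbar\,(\|x\phi\|+\|y\phi\|+1/N).$$
Integrating along the two rotations in $U_k$,
$$\|(U_k^\dagger HU_k-H)\psi\|\lesssim\hbar|k|\,\big(\|x\psi\|+\|y\psi\|+1/N+\hbar|k|/N\big).$$
With (17) and (19) this implies

$$\mathbb E\int\|(H-E_\psi)\psi_\xi\|^2d\xi\lesssim\Lambda\,w^2L^{-1/2}.\tag{21}$$

Let $\Omega_\xi=\Omega_{{\rm sgn}\,\xi_2}$ and $D(\xi)^2=\xi_1^2+(|\xi_2|-y_0)^2$. By (19), the bounds (17) on $x^2$ and $(z-z_0)^2$ survive the measurement. The outcome $\xi_2$ is distributed as $y$ plus an error of at most $\sigma$. Using (20) we obtain

$$\mathbb E D^2+\mathbb E\int\sum_{a=x,y,z}\|(\mathbf x+r\Omega_\xi)_a\psi_\xi\|^2d\xi\lesssim\Lambda/L .\tag{22}$$

Finally, the measured field is rarely small. With $\ell=|\xi|/w$,

$$\mathbb E\,\ell^2\lesssim\Lambda,\qquad \mathbb E\min\{1,L^{-1/6}/\ell\}\lesssim L^{-1/6}.\tag{23}$$

The first bound, and the second when $\vartheta>0$, follow from (22).

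For $\vartheta=0$, take $L^{-1/8}\le a\le1$ and let $\Theta$ project on $x^2+y^2\le4a^2/L$. Since $x^2+y^2\ge R(R-|z|)$, each multiplet in the range of $\Pi$ has $O(a^2N)$ states in the range of $\Theta$. By (11) and (19),
$$\mathbb E\int\|\Theta\psi_\xi\|^2d\xi\le{\rm Tr}(\Pi\Theta)/\mathcal N\lesssim a^2 .$$
Now apply $1\le\Theta+L(x^2+y^2)/(4a^2)$ to the vectors $\psi_\xi$ with $\ell\le a$. By (20),
$$P(\ell\le a)\le Ca^2+\tfrac12P(\ell\le a)+CL\sigma^2/a^2 .$$
Thus $P(\ell\le a)\lesssim a^2$ in this range of $a$, and integration gives (23).

**d)** Here we use that $\psi$ is stationary. Write $a(f)=\sum_h\bar f_ha_h$. Let $B(f)$ be either of the Hermitian operators
$$B_1(f)=a(f)a(f)^\dagger/\bar n,\qquad B_2(f)=e^{-\|f\|^2/2\bar n}\cos\Phi_f ,$$
compressed to $N$ particles. For a Hermitian $T$ of bounded norm,

$$\|B(f)\phi\|+\|[\hat T,B(f)]\phi\|\lesssim\|(1+\hat n_{\mathcal V}/\bar n)\phi\|,\tag{24}$$

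where $\hat n_{\mathcal V}$ counts the particles in $\mathcal V={\rm span}(f,Tf)$. For $B_1$ the commutator is a one-body operator supported on $\mathcal V$. For $B_2$ use $[\hat T,e^{i\Phi_f}]=e^{i\Phi_f}(i[\hat T,\Phi_f]+c')$, with a scalar $c'=O(1/\bar n)$.

By (18),
$$\mathbb E|\psi_\xi\rangle\langle\psi_\xi|\le\|M_\xi\|^2\,\Pi/\mathcal N\le L^C\bar\omega .$$
In each $\omega_\Omega$, $\hat n_{\mathcal V}$ is a sum of at most two geometric variables with means $O(\bar n)$. Splitting at $\hat n_{\mathcal V}=C\bar n\Lambda$, we find for every such $\mathcal V$

$$\mathbb E\|(1+\hat n_{\mathcal V}/\bar n)\psi_\xi\|^2\lesssim\Lambda^2p(\xi)+L^{-10}.\tag{25}$$

The same argument gives the bound $C\Lambda^2$ for $\psi$ itself.

Conjugation by $U_k$ only rotates $f$. Hence (19) and (24) show that replacing $\langle\psi|B(f)|\psi\rangle$ by $\int\langle\psi_\xi|B(f)|\psi_\xi\rangle d\xi$ costs $C\Lambda/(N\sigma)\lesssim\Lambda L^{-1/4}$ in the mean.

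For each $\xi$ let $f_t=e^{-it\,\mathbf b_\xi\cdot\mathbf S}f$ and $B=B(f_t)$. By (9) and (12),
$$i\dot B=[H,B]+[Q,B]-\tfrac g2\{x-\xi_1,[\hat S^x,B]\}+\tfrac g2\{y-\xi_2,[\hat S^y,B]\}.$$
Take the expectation in $\psi_\xi$. The first term is at most $2\|(H-E_\psi)\psi_\xi\|\,\|B\psi_\xi\|$. The second carries a factor $1/N$, and the last two are controlled by (20). The Cauchy–Schwarz inequality with (21), (24) and (25) gives
$$\mathbb E\int|\langle\psi_\xi|\dot B|\psi_\xi\rangle|\,d\xi\lesssim\Lambda\big(\Lambda^{1/2}wL^{-1/4}+1/N+\sigma\big)\lesssim\Lambda^{3/2}wL^{-1/4}.$$
Choose $\tau=L^{1/6}/w$ and put $\bar B_\xi=\tau^{-1}\int_0^\tau B(f_t)\,dt$. Then

$$\mathbb E\,\Big|\langle\psi|B(f)|\psi\rangle-\int\langle\psi_\xi|\bar B_\xi|\psi_\xi\rangle\,d\xi\Big|\lesssim\Lambda^{3/2}L^{-1/12}.\tag{26}$$

**e)** During the time $\tau$ a single level spreads. For a bounded field $\mathbf b$ with transverse length $b_\perp$, and for $|\epsilon_h|\le1-\delta$,

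$$\langle h|e^{-it\,\mathbf b\cdot\mathbf S}|h\rangle=e^{-itb_z\epsilon_h}J_0\Big(tb_\perp\sqrt{1-\epsilon_h^2}\Big)+O\big(|t|(1+|t|b_\perp)/L\big).\tag{27}$$

To see this, extend $\mathbf b\cdot\mathbf S$ by zero to an infinite lattice of levels $h'$. Let $T$ be the tridiagonal matrix with constant diagonal $b_z\epsilon_h$ and constant hopping $\frac12(b_x\mp ib_y)\sqrt{1-\epsilon_h^2}$. Its return amplitude is the Bessel term in (27). Row $h'$ of $\mathbf b\cdot\mathbf S-T$ is $O((1+|h'-h|)/L)$, and $\|(h'-h)e^{-itT}|h\rangle\|\le|t|b_\perp$. Duhamel's formula gives (27).

Define $P_\xi=\tau^{-1}\int_0^\tau|f_t\rangle\langle f_t|\,dt$ and $\eta^2={\rm Tr}P_\xi^2$. We have $\tau b_\perp=gL^{1/6}\ell$, $\tau/L\le L^{-1/3}$ and $J_0(t)^2\lesssim(1+|t|)^{-1}$. For $f=|h\rangle$, therefore,
$$\eta^2\le\frac2\tau\int_0^\tau|\langle f|f_t\rangle|^2dt\lesssim\Lambda\min\{1,L^{-1/6}/\ell\}+L^{-2/3}(1+L^{1/3}\ell^2).$$
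By (23),

$$\mathbb E\,\eta^2\lesssim\Lambda L^{-1/6}.\tag{28}$$

This extends to the vectors $f$ in (ii), because $|f\rangle\langle f|\le\|f\|^2\sum_{h\in{\rm supp}f}|h\rangle\langle h|$.

**f)** It remains to show that the time average is nearly constant. We use the Husimi density $\pi^{-L}|\langle\alpha|\phi\rangle|^2$ of a vector $\phi$, where $|\alpha\rangle$ is the coherent state with amplitude $\alpha\in\mathbb C^L$. The expectation of $B_i(f)$ is the Husimi mean of $F_i(\langle f,\alpha\rangle/\sqrt{\bar n})$, with
$$F_1(\zeta)=|\zeta|^2,\qquad F_2(\zeta)=\cos(2\,{\rm Re}\,\zeta).$$
Let $\bar F_\xi(\alpha)$ be the corresponding time average, and put $\mathbf X(\alpha)=\langle\alpha,\mathbf S\alpha\rangle/N$.

Under $\omega_\Omega$, $\alpha$ is a centered complex Gaussian vector with covariance $\gamma_\Omega+1\lesssim\bar n$, where $\gamma_\Omega=\nu_r(\Omega\cdot\mathbf S)$. We use two standard inequalities for a standard Gaussian vector [14]. A quadratic form deviates from its mean by more than $t$ times its Hilbert–Schmidt norm with probability at most $Ce^{-ct}$. A 1-Lipschitz function deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2}$.

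For $i=1$ we have $\bar F_\xi=\langle\alpha,P_\xi\alpha\rangle/\bar n$. For $i=2$, $\bar F_\xi$ is Lipschitz in $\alpha/\sqrt{\bar n}$ with constant $2\|P_\xi\|^{1/2}\le2\eta^{1/2}$. So, outside a set of probability $L^{-C'}$, with $C'$ as large as we wish,

$$|\bar F_\xi-\langle\bar F_\xi\rangle_\Omega|\lesssim(\Lambda\eta)^{1/i},\qquad|\mathbf X+r\Omega|\lesssim\Lambda L^{-1/2}.\tag{29}$$

The Gaussian mean $\langle\bar F_\xi\rangle_\Omega$ is the time average of $G_i(\langle f_t,(\gamma_\Omega+1)f_t\rangle/\bar n)$, where $G_1(q)=q$ and $G_2(q)=e^{-q}$.

Extend $\nu_r$ smoothly beyond $[-1,1]$ and write it as a Fourier integral. This shows that $\|\gamma_\Omega-\gamma_{\Omega'}\|\lesssim\bar n|\Omega-\Omega'|$. Combined with (27), it also shows that
$$\langle h|\gamma_{\Omega_\pm}|h\rangle=n_*(\epsilon_h)+O(\bar n/L).$$
For $\vartheta=0$ the matrix $\gamma_{\Omega_\pm}$ is diagonal. Moreover, the motion $f_t$ commutes with $\gamma_{\mathbf b_\xi/|\mathbf b_\xi|}$, and this axis is within $CD(\xi)$ of $\Omega_\xi$. Hence
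$$\langle\bar F_\xi\rangle_\Omega=G_*+O\big(|\Omega-\Omega_\xi|+D+1/L\big),\qquad G_*=G_i\Big(\sum_h|f_h|^2\frac{n_*(\epsilon_h)+1}{\bar n}\Big).$$
Eliminating $\Omega$ by means of (29),

$$|\bar F_\xi-G_*|\lesssim(\Lambda\eta)^{1/i}+\Lambda L^{-1/2}+D+|\mathbf X+r\Omega_\xi| .\tag{30}$$

Inequality (30) does not contain $\Omega$, so it holds outside a set of $\alpha$ of $\bar\omega$-probability $L^{-C'}$. The Husimi density of $\mathbb E|\psi_\xi\rangle\langle\psi_\xi|$ is at most $L^C$ times that of $\bar\omega$. By the Cauchy–Schwarz inequality, the exceptional set contributes $O(L^{-10})$ to the mean of $|\bar F_\xi-G_*|$ once $C'$ is large.

For the last term of (30), antinormal ordering shows that the Husimi integral of $(X_a-c')^2$ in an $N$-particle vector $\phi$ is at most
$$\|(\mathbf x_a-c')\phi\|^2+(N+L)N^{-2}\|\phi\|^2$$
for any real $c'$. Equations (22) and (28) now bound the mean of (30) by $C(\Lambda^{3/2}L^{-1/12})^{1/i}$.

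Together with (26), the case $i=1$, $f=|h\rangle$ is (6). The case $i=2$ is (7), since $\langle\psi|\sin\Phi_f|\psi\rangle=0$ at fixed particle number.

For $\bar n\le A$, each Fock matrix element of the reduced state is the integral of its characteristic function against a fixed integrable kernel. By (7) and dominated convergence, these elements converge in the mean to the thermal ones. The thermal states have uniformly geometric tails and both states have unit trace, so truncation gives convergence in trace norm. This proves (i) and (ii).

We note that [2] works in one sector of the conserved parity $(-1)^{H_0/\hbar+Nm}$. For $g|e|<1$ the trial subspace below (14) splits almost evenly between the two sectors, so the theorem holds in each of them.

We turn to the comparison with the SA, part (iii). For classical unit spins, (9), (13) and (14) hold as written. Let $\Psi(t)=P(Nz\ge t)$ for independent uniform spins. It is log-concave, since $Nz$ is a sum of independent uniform variables. Also $\Psi(0)=1/2$ and $\Psi(Nr)\le e^{-Nr^2/2}$. Hence $\Psi(t+t')\le e^{-rt'/3}\Psi(t)$ for $t\ge Nr$ and $t'\ge0$.

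Given $R$, the direction of $\mathbf x$ is uniform. This fact and (14) give
$$P(R\ge r+t/N)\le2N\,\Psi(Nr+t-1),\qquad P(H\le E)\ge\Psi(Nr+C)/(2N).$$
The ratio of these two probabilities is $O(N^2e^{-rt/3})$. By (13), $H<E-\Delta$ forces $R\ge r+c(\Delta-g/2)/N$, so the window carries at least half of $P(H\le E)$.

Conditionally on the window, we thus have $|R-r|\lesssim\Lambda/N$ with probability at least $1-L^{-2}$. On this event (13) gives $|z-z_0|\lesssim(\Lambda/N)^{1/2}$. Insert (10) into (1), and use $\langle\hat n_h\rangle_j\le N$ on the remaining event. The result is (8).

Now let $g|e|>1$. A BE function is one for which $\ln(1+1/\nu)$ is affine, so it is determined by its values at $\epsilon=\pm1$. At these two points $n_*$ agrees with the BE function $\nu_r(\epsilon\cos\vartheta)$. But $\nu_r$ is strictly convex, so (5) and Jensen's inequality give
$$n_*(\epsilon)>\nu_r(\epsilon\cos\vartheta)\qquad(|\epsilon|<1).$$
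Therefore $n_*$ is not a BE function. The same argument applies to $n_*/\bar n$ at $\lambda=0$, where the affine function is $\bar n/\nu$. By continuity and compactness in $(\lambda,\epsilon)\in[0,A]\times[-1,1]$, we have $|n_*-\nu_{r\cos\vartheta}|\ge c\bar n$ on an interval of length $c$. This completes the proof. ∎

This failure differs from the effect in [6], which arises from mixing unperturbed shells of different temperature. Here the SE is concentrated at a single value of $H_0/N$. What breaks down is the equal weighting of Fock states within an unperturbed level, and no renormalization of the energy repairs it.

In conclusion, the SA for the model (2) is asymptotically exact for almost every single eigenstate when $g|E|<N$. This includes the coupling used in [2] and the regime $N\gg L$. When $g|E|>N$ it must be replaced by (5), which averages the quantum BE function over a classical precession circle of one spin. The theorem is asymptotic in $L$ and does not cover the three-particle data of [2]. It excludes the critical line and the edge levels, it allows a vanishing fraction of exceptional eigenstates, and its exponents are not claimed to be optimal.
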